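\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Temporal Chaos in AdS Black Holes with String Fluids, without Charge and without Mode Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study temporal chaos in the viscous, capillary fluid associated with an AdS black hole in extended phase space. Earlier analyses keep one or two Fourier modes, and for Hayward black holes with string fluids and for Gauss--Bonnet black holes they conclude that chaos requires charge. We treat the full partial differential equations with an arbitrary analytic equation of state. Near the onset of the spinodal instability, we prove that a periodic thermal perturbation above an explicit threshold produces a Bernoulli shift, for viscosities down to exponentially small values. The mechanism depends on the sign of $b=P_{vvv}+P_{vv}^2/(3P_v)$. For $b<0$ a homoclinic orbit breaks, and the known threshold is recovered at the inflection point. For $b>0$ a heteroclinic cycle between two inhomogeneous states breaks. The result covers all but at most four volumes in the spinodal interval of a charged Hayward isotherm, and the whole interval in the neutral case. We also prove chaos for neutral black holes in the range where exactly one mode is unstable. Charge is therefore not necessary for temporal chaos.}

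\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Black holes in anti--de Sitter (AdS) spacetime have a phase structure much like that of ordinary matter. When the cosmological constant is treated as a pressure~\cite{Kastor}, the Hawking temperature gives an equation of state $P(v,T)$, which for charged black holes is of van der Waals type~\cite{KM}. Its isotherms have a spinodal region, where $P_v>0$.

Slemrod and Marsden~\cite{SM} applied Melnikov's method~\cite{Melnikov,GH} to a van der Waals fluid quenched into this region. They found chaos when the amplitude $\gamma$ of a periodic thermal perturbation exceeds a threshold $\gamma_c$. Chabab et al.~\cite{Chabab} carried the model over to charged AdS black holes. It has since been applied to Gauss--Bonnet~\cite{MB}, Born--Infeld~\cite{CLZ} and dilaton~\cite{DCJ} black holes, and to slowly rotating ones~\cite{Tang}, where angular momentum takes the place of charge. Mahish and Bhamidipati~\cite{MB} concluded that charge is necessary for temporal chaos. Singh, Modak and Panda~\cite{SMP} computed $\gamma_c$ for Hayward black holes with string fluids and reached the same conclusion.

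These calculations replace the fluid by one or two Fourier modes. The nonlinearity excites the discarded modes, and they are damped as weakly as the retained ones, so chaos in the truncation does not imply chaos in the fluid. Chaos has been proved for forced beam equations~\cite{HM,BC}, but there the unperturbed problem has an exact homoclinic orbit in an invariant plane, which is not available here. The closest general work is that of Lu and Zeng~\cite{LZ}, on the persistence of homoclinic orbits coupled to fast oscillations.

{\bf Motivations:} We ask whether the untruncated fluid is chaotic, and whether charge is really needed. Theorem~\ref{T1} proves chaos for the full equations near the onset of instability, with an explicit threshold and without restricting to the inflection point. To our knowledge, no such proof has been given for this model. The theorem applies to neutral black holes, through a heteroclinic cycle that a search for homoclinic orbits of the uniform state does not detect. Theorem~\ref{T2} gives chaos for neutral black holes also in the range with one unstable mode, which is the range considered in~\cite{MB,SMP}.

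Section~\ref{S2} recalls Melnikov's method and the model. Section~\ref{S3} derives the threshold for the full equations, and section~\ref{S4} treats the range with one unstable mode. Section~\ref{S5} applies the results to black holes, and section~\ref{S6} contains remarks.

\section{Melnikov's Method and the Black Hole Fluid}\label{S2}

Our reference system is the Duffing oscillator
\begin{equation}\label{duffing}
x''=\sigma(x-x^3)-\nu x'+\nu\Gamma\cos(\Omega\tau+\varphi),\qquad\sigma=\pm1 .
\end{equation}
Write $X=(x,y)$, $F(X)=(y,\sigma(x-x^3))$ and $\mathbf e=(0,1)$. At $\nu=0$ there is a separatrix $X_0=(x_0,x_0')$, with
\[
x_0=\sqrt2\,\sech\tau\quad(\sigma=1),\qquad x_0=\tanh(\tau/\sqrt2)\quad(\sigma=-1).
\]
As $\tau\to\pm\infty$ it tends to saddles $X_\pm$, which coincide for $\sigma=1$. Their eigenvalues are $\pm\lambda_0$, with $\lambda_0=1$ and $\sqrt2$ respectively. The Melnikov function is a classical integral~\cite{Holmes,GH},
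\begin{equation}\label{mel}
\mathsf M(\varphi)=\int_{-\infty}^{\infty}x_0'\,[\Gamma\cos(\Omega\tau+\varphi)-x_0']\,d\tau=
\begin{cases}
\frac43\big(\frac{\Gamma}{\Gamma_c}\sin\varphi-1\big),&\sigma=1,\\[3pt]
\frac{2\sqrt2}{3}\big(\frac{\Gamma}{\Gamma_c}\cos\varphi-1\big),&\sigma=-1,
\end{cases}
\end{equation}
where
\begin{equation}\label{Gc}
\Gamma_c=\frac{2\sqrt2\cosh(\pi\Omega/2)}{3\pi\Omega}\quad(\sigma=1),\qquad
\Gamma_c=\frac{2\sinh(\pi\Omega/\sqrt2)}{3\pi\Omega}\quad(\sigma=-1).
\end{equation}
It has simple zeros exactly when $|\Gamma|>\Gamma_c$.

We call a periodically forced system \emph{chaotic} if some iterate of its period map has a compact invariant set on which it is topologically conjugate to the shift on bi-infinite sequences of two symbols. Such a system has positive topological entropy and infinitely many periodic orbits.

\subsection{Hayward black holes with string fluids}

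The Hayward solution~\cite{Hayward} in AdS, with string fluid parameter $a<1$ and charge $q\ge0$, has the metric function~\cite{SMP}
\[
f(r)=1-a-\frac{2Mr^2}{q^3+r^3}+\frac{8\pi P}{3}r^2 .
\]
With $T=f'(r_+)/4\pi$ and $v=2r_+$, its equation of state is
\begin{equation}\label{eos}
P=\frac Tv-\frac{\alpha}{v^2}+\frac{8q^3T}{v^4}+\frac{16\alpha q^3}{v^5},\qquad\alpha=\frac{1-a}{2\pi}.
\end{equation}

\subsection{Equations of the fluid}

In the mass coordinate $\cM$, the specific volume and velocity obey~\cite{SM,CLZ}
\begin{equation}\label{pde}
\begin{gathered}
v_t=u_{\cM},\qquad u_t=-\big[P(v,T)+As^2v_{\cM\cM}\big]_{\cM}+\mu u_{\cM\cM},\\
T=T_0+\varepsilon\gamma\cos\omega t\,\cos\cM,\qquad\mu=\varepsilon\mu_0s .
\end{gathered}
\end{equation}
Here $A>0$ is the capillarity, $\varepsilon\mu_0$ is the viscosity and $2\pi/s$ is the mass in the tube. We expand $v=v_0+\sum_{k\ge1}v_k\cos k\cM$ and $u=\sum_{k\ge1}u_k\sin k\cM$, and keep all modes. The phase space is $H^1\times L^2$, and solutions are understood through Duhamel's formula.

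Until section~\ref{S5}, $P$ is any function that is real-analytic near $(v_0,T_0)$. Its derivatives are evaluated at that point, and $P_j=\partial_v^jP$. We assume
\begin{equation}\label{ass}
P_1>0,\qquad P_T\ne0,\qquad b\equiv P_3+\frac{P_2^2}{3P_1}\ne0 .
\end{equation}
The combination $b$ is the Landau coefficient familiar from static bifurcations in Cahn--Hilliard theory~\cite{NS}. Let $N=P(v,T)-P(v_0,T_0)-P_1(v-v_0)$, and let $[\,\cdot\,]_k$ denote the $k$th cosine coefficient. Then eq.~\eqref{pde} reads
\begin{equation}\label{modes}
\dot v_k=ku_k,\qquad\dot u_k=-km_k^2v_k+k[N]_k-\mu k^2u_k,\qquad m_k^2=As^2k^2-P_1 .
\end{equation}

\section{Analysis of Temporal Chaos in the Full System}\label{S3}

The first mode loses stability at $As^2=P_1$. For small $c>0$ we set
\begin{equation}\label{scale}
\begin{gathered}
\sigma=-\sgn b,\qquad As^2=P_1-\sigma c^2,\qquad\ell=\sqrt{8/|b|},\\
\tau=ct,\qquad\omega=c\Omega,\qquad\mu=c\nu,\qquad\gamma P_T=c^2\ell\mu_0s\,\Gamma .
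\end{gathered}
\end{equation}
After a shift of the time origin, $T-T_0=c^3\ell\vartheta\cos\cM/P_T$ with $\vartheta=\nu\Gamma\cos(\Omega\tau+\varphi)$. We keep $\Omega$ and $\Gamma$ fixed and take $\eta=c+\nu$ small. Constants $C$ and bounds $O(\cdot)$ are independent of $c$ and $\nu$.

\subsection{Slow and fast modes}\label{S31}

Introduce $X=(x,y)$ and $Z=(z_k,p_k)_{k\ge2}$ by
\begin{equation}\label{old}
\begin{gathered}
v=v_0+c\ell x\cos\cM+c^2\ell\,(hx^2\cos2\cM+w),\qquad w=\sum_{k\ge2}\frac{z_k}{m_k}\cos k\cM,\\
u=c^2\ell\Big(y\sin\cM+\sum_{k\ge2}p_k\sin k\cM\Big),\qquad h=\frac{\ell P_2}{4m_2^2}.
\end{gathered}
\end{equation}
We give $U=(X,Z)$ the norm $|U|^2=|X|^2+\sum(|z_k|^2+|p_k|^2)$. Since $m_k$ is comparable to $k$ and $H^1$ is a Banach algebra, we have in $H^1$
\[
N=\tfrac12c^2\ell^2P_2x^2\cos^2\cM+c^3\ell\cos\cM\Big[\ell P_2x(hx^2\cos2\cM+w)+\tfrac16\ell^2P_3x^3\cos^2\cM+\vartheta\Big]+O(c^4).
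\]
The choice of $h$ cancels the first term in the equation for $u_2$. In the equation for $u_1$, the coefficient of $x^3$ is
\[
\tfrac12\ell P_2h+\tfrac18\ell^2P_3=\tfrac18\ell^2b+O(c^2)=-\sigma+O(c^2),
\]
because $m_2^2=3P_1+O(c^2)$. Hence
\begin{equation}\label{pre}
\begin{aligned}
X'&=F(X)+\big(\vartheta-\nu y+x\beta(Z)\big)\mathbf e+O(c),\\
Z'&=JZ+S(X)+xBZ+O(c).
\end{aligned}
\end{equation}
Here $\beta(Z)=\ell P_2z_2/(2m_2)$. The source $S$ has $z_2$ component $-2hm_2xy$, a $p_3$ component proportional to $x^3$, and no others. The bounded operator $B$ has $p_k$ components $k\ell P_2[w\cos\cM]_k$, so it couples $k$ only to $k\pm1$. The operator $J$ has diagonal blocks
\[
J_k=\frac1c\begin{pmatrix}0&\omega_k\\-\omega_k&-\mu k^2\end{pmatrix},\qquad\omega_k=km_k .
\]
Thus $J=J_0-\nu D$, where $J_0$ is skew-adjoint and $DZ=(0,k^2p_k)_k$. For $\nu\ge0$ it generates a contraction semigroup, and $\|J^{-1}\|=O(c)$.

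We now remove the couplings of order one. The eigenvalues of $cJ_k$ are
\[
\omega_k\Big(-\zeta_k\pm i\sqrt{1-\zeta_k^2}\Big),\qquad\zeta_k=\frac{\mu k}{2m_k}=O(\mu),
\]
and the diagonalizing matrices and their inverses are uniformly bounded. We have $\omega_{k+1}-\omega_k\ge m_2$ and $\zeta_{k+1}-\zeta_k=O(\mu k^{-3})$. The spectra of $cJ_k$ and $cJ_{k+1}$ are therefore at least $m_2/2$ apart, also for complex $|\nu|<1$. So $JK-KJ=B$ can be solved block by block, with $\|K\|=O(c)$. Like $B$, the operator $K$ couples only neighbouring modes, so it preserves the domain of $J$. The change of variables
\begin{equation}\label{change}
X\mapsto X-x\beta(J^{-1}Z)\,\mathbf e,\qquad Z\mapsto Z+J^{-1}S(X)+xKZ
\end{equation}
differs from the identity by $O(c)$ and commutes with the translation $\cM\mapsto\cM+\pi$. Differentiating it along eq.~\eqref{pre} gives, in the new variables,
\begin{equation}\label{nf}
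\begin{gathered}
U'=\cJ U+\cF(U,\nu,\vartheta),\qquad\cJ=\mathrm{diag}(0,J),\\
\cF=\big(F(X)+(\vartheta-\nu y)\mathbf e,\;0\big)+cR(U,\nu,\vartheta).
\end{gathered}
\end{equation}
This equation is exact. The remainder $R$ is holomorphic and bounded, uniformly in small $c$, for $U$ in any fixed complex ball and $|\nu|,|\vartheta|<1$.

\subsection{Damping of the fast modes}

For $\nu=\vartheta=0$, the implicit function theorem gives equilibria $(X_\pm,0)+O(c)$. They have $u=0$, so they are equilibria of the unforced fluid for every $\nu$. In the new variables we call them $\bar U_\pm(\nu)$. By eq.~\eqref{change}, $\bar U_\pm(\nu)-\bar U_\pm(0)=O(c\nu)$.

The linearization at $\bar U_\pm(\nu)$ is $L_\pm=\mathrm{diag}(F_X(X_\pm),J)+O(\eta)$, with a bounded error. On compact sets that avoid $\pm\lambda_0$, a Neumann series gives
\begin{equation}\label{res}
(\lambda-L_\pm)^{-1}=\mathrm{diag}\big((\lambda-F_X(X_\pm))^{-1},0\big)+O(\eta).
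\end{equation}
Thus $L_\pm$ has simple eigenvalues $\lambda_0+O(\eta)$ and $-\lambda_0+O(\eta)$. Their projections $\Pi_u,\Pi_s$ are within $O(\eta)$ of those of the Duffing saddle. The complement $\Pi_f=1-\Pi_u-\Pi_s$ is within $O(\eta)$ of the projection onto $Z$. We claim that
\begin{equation}\label{decay}
\|e^{\tau L_\pm}\Pi_f\|\le Ce^{-\nu\tau/4},\qquad\tau\ge0,\quad\nu\ge0 .
\end{equation}

Since $\nu$ may be far smaller than $c$, we prove this with the energy. Let $\bar v$ be the equilibrium profile and write $\delta v=c\ell\xi$. The linearization of eq.~\eqref{modes} is
\[
k^{-2}\xi_k''+\nu\xi_k'+(H\xi)_k=0,\qquad(H\xi)_k=c^{-2}\big(As^2k^2\xi_k-[P_v(\bar v,T_0)\xi]_k\big),
\]
where $H$ is symmetric. Define
\[
\cE=\sum_k\big(k^{-2}\xi_k'^2+\xi_k(H\xi)_k\big),\qquad
\cE_1=\cE+\sum_k\Big(\nu k^{-2}\xi_k\xi_k'+\tfrac12\nu^2\xi_k^2\Big).
\]
Then
\[
\cE_1'=-\nu\sum_k\big((2-k^{-2})\xi_k'^2+\xi_k(H\xi)_k\big)\le-\nu\cE .
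\]
By eq.~\eqref{old}, $\xi=\delta x\cos\cM+O(c|\delta U|)$ and $P_v(\bar v,T_0)-P_1=c\ell P_2\bar x\cos\cM+O(c^2)$. The only term of order $1/c$ in $\cE$ is proportional to $\int\cos^3\cM\,d\cM=0$. It follows that
\[
\cE=|\delta Z|^2+O\big(|\delta X||\delta U|+c|\delta U|^2\big).
\]
On the invariant range of $\Pi_f$ we have $|\delta X|\le C\eta|\delta U|$. There both $\cE$ and $\cE_1$ equal $(1+O(\eta))|\delta U|^2$, so $\cE_1'\le-\nu\cE_1/2$. This proves eq.~\eqref{decay} for data in the domain of $L_\pm$, and for all data by density.

\subsection{The unperturbed separatrix}

Let $\nu=\vartheta=0$. We construct the two halves of the separatrix and show that they almost meet.

Let $\lambda$ be the unstable eigenvalue of $L_-$. Define $e_u$ by $(X_0-X_-,0)\sim e^{\lambda_0\tau}e_u$ as $\tau\to-\infty$. The difference $W=U-\bar U_-(0)$ satisfies $W'=L_-W+\mathcal N(W)$, with $\mathcal N=O(|W|^2)$. Consider
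\[
W(\tau)=e^{\lambda\tau}\Pi_ue_u+\int_0^\infty e^{rL_-}\mathcal N\big(W(\tau-r)\big)\,dr
\]
for holomorphic $W$ on $\mathrm{Re}\,\tau<-\tau_0$, $|\mathrm{Im}\,\tau|<1$, with norm $\sup e^{-3\lambda_0\mathrm{Re}\,\tau/4}|W|$. We have $\|e^{rL_-}\|\le Ce^{\lambda r}$ and $\lambda=\lambda_0+O(c)<3\lambda_0/2$. The right side is therefore a contraction on the unit ball for a large $\tau_0$ independent of $c$. The function $(X_0-X_-,0)$ solves this equation up to $O(c)$, so it is within $O(c)$ of the fixed point.

We continue the solution for a bounded real time, using Gronwall's inequality and holomorphic dependence on the data. This gives a holomorphic solution $U_0^-$ on $\mathrm{Re}\,\tau<2$, $|\mathrm{Im}\,\tau|<1$. By a real time shift of size $O(c)$ we arrange, in the variables~\eqref{old}, that $y(0)=0$ if $\sigma=1$, and $x(0)=0$ if $\sigma=-1$.

Let $\mathcal I$ be velocity reversal, composed with $\cM\mapsto\cM+\pi$ if $\sigma=-1$. Then $U_0^+(\tau)=\mathcal IU_0^-(-\tau)$ is also a solution. For $\pm\mathrm{Re}\,\tau>-1$ and $|\mathrm{Im}\,\tau|<1$,
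\begin{equation}\label{sep}
U_0^\pm-\bar U_\pm(0)=(X_0-X_\pm,0)+O\big(ce^{-|\mathrm{Re}\,\tau|/2}\big).
\end{equation}
Cauchy's estimate gives the same error bound for the derivative on the real half-lines. Since $J_0Z=Z'-cR_Z$ and $|DZ|\le Cc|J_0Z|$, we also have
\begin{equation}\label{reg}
D\bar Z_\pm(0)=O(c),\qquad D\big(Z_0^\pm-\bar Z_\pm(0)\big)=O\big(ce^{-|\tau|/2}\big).
\end{equation}

As usual for analytic slow--fast systems~\cite{Neishtadt}, we estimate the mismatch $\Delta=U_0^--U_0^+$ in complex time. In the variables~\eqref{old}, its $X$ component vanishes at $\tau=0$. On $\tau=ir$, $|r|\le\frac12$, it is bounded and satisfies
\[
\partial_r\Delta=\mathrm{diag}(0,iJ_0)\Delta+O(|\Delta|).
\]
The self-adjoint operator $iJ_0$ has no spectrum in $(-2\kappa,2\kappa)$, where $\kappa=m_2/c$. Put $\Delta_*=\sup_re^{-\kappa|r|}|\Delta(ir)|$. Integrate the $X$ component from $r=0$, the positive spectral part of $Z$ from $r=\frac12$, and the negative part from $r=-\frac12$. Each is bounded by $Ce^{\kappa|r|}(e^{-\kappa/2}+\Delta_*/\kappa)$. For small $c$ the second term can be absorbed, and we obtain $|\Delta(0)|\le Ce^{-m_2/(2c)}$ in either set of variables. From now on we assume
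\begin{equation}\label{floor}
\nu\ge e^{-\sqrt{P_1}/(2c)} .
\end{equation}
Since $m_2\to\sqrt{3P_1}$, this gives $\Delta(0)=O(c\nu)$.

\subsection{The Melnikov function of the full system}\label{S34}

We restore viscosity and forcing and use Lin's matching method~\cite{Lin}. On $\pm\tau\ge0$ put $U=U_0^\pm+\nu V$. Taylor expansion of eq.~\eqref{nf} gives
\begin{equation}\label{Veq}
V'=L_\pm V+EV+g+\nu Q(V,\tau,\varphi),
\end{equation}
where
\[
E=\cF_U-\cF_U(\bar U_\pm(0),0,0),\qquad g=\cF_\nu+\Gamma\cos(\Omega\tau+\varphi)\,\cF_\vartheta-(0,DZ_0^\pm).
\]
Derivatives without arguments are taken at $(U_0^\pm,0,0)$. The term $\nu Q$ contains the Taylor remainder and the difference between $L_\pm$ and $\cJ+\cF_U(\bar U_\pm(0),0,0)$. The Duffing counterparts of $E$ and $g$ are
\[
E^0=\mathrm{diag}\big(F_X(X_0)-F_X(X_\pm),0\big),\qquad g^0=\big([\Gamma\cos(\Omega\tau+\varphi)-x_0']\,\mathbf e,0\big).
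\]
Eqs.~\eqref{nf}, \eqref{sep} and \eqref{reg} give the following bounds for $V$ in any fixed ball. They hold also for first derivatives in $V$ and $\varphi$.
\begin{enumerate}
\item[(i)] $E-E^0=O(ce^{-|\tau|/2})$.
\item[(ii)] $g-g^0$ is a trigonometric polynomial of degree one in $\Omega\tau+\varphi$ with coefficients $O(c)$, plus a term $O(ce^{-|\tau|/2})$.
\item[(iii)] $Q=O(1)$, and its $Z$ component is $O(c)$. Also $Q=Q_\pm+O(e^{-|\tau|/2})$, where $Q_\pm$ is the time-periodic function obtained on replacing $U_0^\pm$ by $\bar U_\pm(0)$.
\end{enumerate}

On each half-line, the Green operator of $\partial_\tau-L_\pm$ is
\[
(\cG f)(\tau)=\int_{r<\tau}e^{(\tau-r)L_\pm}(\Pi_s+\Pi_f)f(r)\,dr-\int_{r>\tau}e^{(\tau-r)L_\pm}\Pi_uf(r)\,dr .
\]
On bounded functions, its $\Pi_s$ and $\Pi_u$ parts differ by $O(\eta)$ from the Green operator $\cG^0$ of the Duffing saddle. Its $\Pi_f$ part can be as large as $1/\nu$. By eq.~\eqref{decay}, however, this part is bounded both by $C\int|\Pi_ff|\,dr$ and by $C\nu^{-1}\sup|\Pi_ff|$. For $f=e^{ij\Omega\tau}f_j$ with $j=0,\pm1$, it is bounded by $C|\Pi_ff_j|$, as one sees by integrating explicitly and using eq.~\eqref{res}.

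Apply the first bound to the decaying terms, the second to $\nu Q$, and the third to the trigonometric terms. In each case the $Z$ component carries a factor $c$, and $\Pi_f$ reduces the $X$ component by a factor $O(\eta)$. Therefore
\begin{equation}\label{key}
\cG[EV+g+\nu Q]=\cG^0[E^0V+g^0]+O(\eta)
\end{equation}
in the supremum norm, together with first derivatives in $V$ and $\varphi$.

Let $e_s$ be a stable eigenvector of the Duffing saddle $X_+$. The bounded solutions of eq.~\eqref{Veq} are the solutions of
\begin{equation}\label{LP}
\begin{aligned}
V&=\rho_-e^{\tau L_-}\Pi_ue_u+\cG[EV+g+\nu Q],&&\tau\le0,\\
V&=\rho_+e^{\tau L_+}\Pi_se_s+e^{\tau L_+}\Pi_f(0,\hat Z)+\cG[EV+g+\nu Q],&&\tau\ge0,
\end{aligned}
\end{equation}
with free data $\rho_\pm$ and $\hat Z$. Put $\psi=(-x_0'',x_0')$ and $n=\psi(0)/|\psi(0)|^2$. We impose a jump condition, with unknown $d\in\mathbb R$, and a phase condition:
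\begin{equation}\label{match}
U(0^-)-U(0^+)=\nu d\,(n,0),\qquad X_0'(0)\cdot V_X(0^-)=0 .
\end{equation}

The term containing $\hat Z$ is $O(|\hat Z|)$, its $X$ component is $O(\eta|\hat Z|)$, and at $\tau=0$ it equals $(0,\hat Z)+O(\eta|\hat Z|)$. Subtract it from $V$, and take the rest of $V$ together with $\rho_\pm,\hat Z,d$ as the unknowns. By eq.~\eqref{key} and $\Delta(0)=O(c\nu)$, eqs.~\eqref{LP} and \eqref{match} are then an $O(\eta)$ perturbation, in $C^1$, of a linear system independent of $c$ and $\nu$.

In that system, $\hat Z$ and the $Z$ components vanish, and $V_X$ is a bounded solution of
\[
V_X'=F_X(X_0)V_X+g^0_X
\]
on each half-line. For any bounded source such solutions exist, since the saddles are hyperbolic, and on each half-line they are unique up to a multiple of $X_0'$. Because $n\perp X_0'(0)$, the three scalar conditions in eq.~\eqref{match} determine the two multiples and $d$. The linear system is thus invertible. Integrating $(\psi\cdot V_X)'=\psi\cdot g^0_X$ over both half-lines gives $d=\mathsf M(\varphi)$.

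The contraction principle now gives a locally unique solution $U(\tau,\varphi)$ of the full matching problem. The linearization of that problem is invertible, and
\begin{equation}\label{split}
d(\varphi)=\mathsf M(\varphi)+O(c+\nu)\qquad\text{in }C^1 .
\end{equation}
If $|\Gamma|>\Gamma_c$ and $\eta$ is small, $d$ has a simple zero $\varphi_0$. Then $U_*=U(\cdot,\varphi_0)$ solves the fluid equations on the whole time axis.

\subsection{Transversality and symbolic dynamics}\label{S35}

Fix $c$, $\nu$ and $\varphi=\varphi_0$. Since $\nu>0$, the operator $\cJ$ has compact resolvent and generates an analytic semigroup. We use standard consequences of parabolic smoothing~\cite[ch.~3]{Henry}. Solutions of eq.~\eqref{nf} that stay in a fixed ball for all $\tau\in\mathbb R$ are analytic in $\tau$ and lie in a fixed compact set. Their time derivatives are uniformly bounded and satisfy the differentiated equation.

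Call such a solution \emph{nondegenerate} if the linearized equation
\[
\cD W\equiv W'-\cJ W-\cF_UW=f
\]
has exactly one bounded solution for each bounded continuous $f$.

\paragraph{Periodic orbits.} On the whole line, the map $V\mapsto\cG[g_\pm+\nu Q_\pm(V)]$, with $g_\pm$ the trigonometric part of $g$, is a contraction on a large fixed ball, with constant $O(\eta)$. Its fixed point gives a nondegenerate solution $\Theta_\pm=\bar U_\pm(0)+\nu V$, which is periodic by uniqueness.

On $\pm\tau\ge0$, the bounded function $W=(U_*-U_0^\pm-\Theta_\pm+\bar U_\pm(0))/\nu$ solves $W'=L_\pm W+\nu\hat QW+O(e^{-|\tau|/2})$, where $\hat Q$ is an average of $\partial_VQ_\pm$. By eq.~\eqref{decay} and (iii), the operator $W\mapsto\cG[\nu\hat QW]$ has norm $O(\eta)$ also with the weight $e^{\nu|\tau|/8}$. The other terms in the integral equation for $W$ have finite weighted norm, so $W$ does too. Hence $U_*-\Theta_\pm\to0$ as $\tau\to\pm\infty$.

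\paragraph{Nondegeneracy of $U_*$.} The forcing depends only on $\Omega\tau+\varphi$. Therefore $Y=\partial_\tau U-\Omega\,\partial_\varphi U$, taken at $\varphi_0$, is a bounded solution of $\cD Y=0$ on each half-line. It satisfies
\[
Y(0^-)-Y(0^+)=-\nu\Omega\,d'(\varphi_0)(n,0)\ne0,\qquad X_0'(0)\cdot Y_X(0^-)=|X_0'(0)|^2+O(\eta)\ne0 .
\]
Given $f$, the linearized matching problem provides a solution of $\cD W=f$ with a jump along $(n,0)$. Adding a multiple of $Y$ removes the jump.

Conversely, let $W$ be bounded with $\cD W=0$ on $\mathbb R$. Subtract the multiple of $Y$ that makes the phase condition hold. The result solves the homogeneous linearized matching problem, so it vanishes. Since $W$ has no jump, the multiple is zero, and so $W=0$.

For $\sigma=1$ we have $\Theta_+=\Theta_-$, and $U_*$ is homoclinic. For $\sigma=-1$, the symmetry $(\cM,\tau)\mapsto(\cM+\pi,\tau+\pi/\Omega)$ exchanges $\Theta_+$ and $\Theta_-$. It maps $U_*$ to a nondegenerate connection in the opposite direction.

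\paragraph{Gluing.} We finish with a shadowing argument in the manner of~\cite{Palmer,CLP}. Let $\tau_*$ be a large multiple of the period, and let $\mathbf i=(i_j)\in\{+,-\}^{\mathbb Z}$. Choose solutions $U_j$ as follows.
\begin{itemize}
\item For $\sigma=1$, take $U_j=U_*(\cdot-j\tau_*)$ if $i_j=+$, and the periodic orbit otherwise.
\item For $\sigma=-1$, take the connection from $\Theta_{i_{j-1}}$ to $\Theta_{i_j}$, translated by $j\tau_*$, or $\Theta_{i_j}$ if the two symbols agree.
\end{itemize}
Choose smooth $\chi_j(\tau)=\chi(\tau/\tau_*-j)$, with $\chi$ supported in $(-\frac34,\frac34)$ and $\sum\chi_j^2=1$. Where neighbouring supports overlap, $U_j-U_{j+1}=o(1)$ as $\tau_*\to\infty$. Thus $\hat U=\sum\chi_j^2U_j$ solves the equation up to $o(1)$, uniformly in $\mathbf i$.

Let $\cD_j$ and $\hat\cD$ be the linearizations along $U_j$ and $\hat U$. We have $\chi_j'=O(1/\tau_*)$, and $\hat\cD-\cD_j=o(1)$ on the support of $\chi_j$. Hence $\sum\chi_j\cD_j^{-1}\chi_j$ is both a left and a right inverse of $\hat\cD$ up to $o(1)$. It follows that $\hat\cD^{-1}$ exists and is bounded uniformly in $\mathbf i$ and large $\tau_*$. The contraction principle gives a solution $U_{\mathbf i}=\hat U+o(1)$, unique in a ball of fixed radius about $\hat U$.

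Different sequences give different solutions. By uniqueness, shifting $\mathbf i$ translates $U_{\mathbf i}$ by $\tau_*$. The map $\mathbf i\mapsto U_{\mathbf i}(0)$ is injective, because two solutions that agree at one time agree afterwards, and hence always by analyticity. It is also continuous. Indeed, if $\mathbf i^{(m)}\to\mathbf i$, every subsequence of $U_{\mathbf i^{(m)}}$ has a locally uniform limit point. That limit lies in the uniqueness ball of $\mathbf i$, so it equals $U_{\mathbf i}$. The map is therefore a homeomorphism onto a compact set, and it conjugates the shift to the time-$\tau_*$ map.

\subsection{The critical amplitude}

By eqs.~\eqref{Gc} and \eqref{scale}, the condition $|\Gamma|>\Gamma_c$ is $\gamma>\gamma_c$, where
\begin{equation}\label{gc}
\gamma_c=\frac{\mu_0s\,c^3}{3\pi\omega|P_T|\sqrt{|b|}}\times
\begin{cases}
8\cosh\dfrac{\pi\omega}{2c},&b<0,\\[8pt]
4\sqrt2\,\sinh\dfrac{\pi\omega}{\sqrt2\,c},&b>0 .
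\end{cases}
\end{equation}
We have proved the following.

\begin{theorem}\label{T1}
Assume eq.~\eqref{ass} and let $As^2=P_1+\sgn(b)\,c^2$. Fix the ratios $\omega/c>0$ and $\gamma/\gamma_c>1$. There are $c_0,\nu_0>0$ such that the full system~\eqref{pde} is chaotic whenever
\[
0<c<c_0,\qquad c\,e^{-\sqrt{P_1}/(2c)}\le\varepsilon\mu_0s\le\nu_0c .
\]
The chaotic solutions satisfy $|v-v_0|=O(c)$, so they remain in the spinodal region. If instead $\gamma/\gamma_c<1$ is fixed, the splitting $d(\varphi)$ has no zero in such a range.
\end{theorem}

All the estimates, and hence $c_0$ and $\nu_0$, are locally uniform in $(v_0,T_0)$.

\section{Analysis of Temporal Chaos with One Unstable Mode}\label{S4}

For $b>0$, Theorem~\ref{T1} has $As^2$ slightly above $P_1$. This lies just outside the range $P_1/4<As^2<P_1$ considered in~\cite{MB,SMP}. We now find chaos inside that range, with the same thermal perturbation. Assume $b>0$ and
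\begin{equation}\label{g2}
g_2\equiv\frac{16P_2P_T^2}{9P_1^2}-\frac{8P_{vT}P_T}{3P_1}+P_{TT}\ne0 .
\end{equation}
In this section we set
\[
As^2=\tfrac14(P_1+c^2),\quad\tau=2ct,\quad\omega=2c\Omega,\quad\mu=\tfrac12c\nu,\quad\ell=\sgn(g_2)\sqrt{8/b},
\]
and $T=T_0+c^{3/2}\theta\cos\cM$ with $\theta=\sqrt{\ell/g_2}\,\cos\Omega\tau$. Now $m_1^2<0$, $m_2^2=c^2$ and $m_4^2=3P_1+4c^2$, so the slow mode is the second one.

\subsection{Reduction}

Write
\begin{align*}
v={}&v_0+c\ell x\cos2\cM+c^{3/2}h_0\theta\cos\cM+c^2\ell\Big(h_4x^2\cos4\cM+\sum_{k\ne2}\frac{z_k}{|m_k|}\cos k\cM\Big)\\
&+c^{5/2}\theta x\,(h_1\cos\cM+h_3\cos3\cM),\\
u={}&c^2\ell\Big(y\sin2\cM+\sum_{k\ne2}p_k\sin k\cM\Big)+2c^{5/2}h_0\theta'\sin\cM,
\end{align*}
with
\[
h_0=\frac{P_T}{m_1^2},\qquad h_4=\frac{\ell P_2}{4m_4^2},\qquad h_k=\frac{\ell(P_2h_0+P_{vT})}{2m_k^2}\quad(k=1,3).
\]
These choices cancel the terms of $N$ of orders $c^{3/2}$, $c^2$ and $c^{5/2}$ in eq.~\eqref{modes}. Since $P_2h_0^2+2P_{vT}h_0+P_{TT}=g_2+O(c^2)$, we find
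\[
\frac{[N]_2}{c^3\ell}=x^3+\frac{g_2\theta^2}{4\ell}+\frac{\ell P_2}{2m_4}\,xz_4+O(c^{1/2}).
\]

The equations again have the form~\eqref{pre}, with $\sigma=-1$, $\vartheta=\frac14\cos^2\Omega\tau$ and errors $O(c^{1/2})$. For $k\ge3$ the blocks $J_k$ are as before, with prefactor $1/(2c)$. The block $J_1$ has real eigenvalues $\pm|m_1|/(2c)+O(\nu)$. The operator $B$ couples $k$ to $k\pm2$, and it has one diagonal block $B_{11}$. The spectra of $cJ_k$ and $cJ_{k+2}$ are uniformly separated, so we can solve $JK-KJ=B-B_{11}$ with $\|K\|=O(c)$. The change of variables~\eqref{change} then gives
\begin{equation}\label{nf2}
\begin{aligned}
X'&=F(X)+\big(\tfrac14\cos^2\Omega\tau-\nu y\big)\mathbf e+O(c^{1/2}),\\
Z'&=(J+xB_{11})Z+O(c^{1/2}),
\end{aligned}
\end{equation}
with errors that are holomorphic on any fixed ball.

\subsection{The homoclinic orbit}

Consider first the planar equation
\begin{equation}\label{planar}
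x''=-x+x^3+\tfrac14\cos^2\Omega\tau
\end{equation}
for small $\Omega$. Chaos under slow forcing is a known mechanism~\cite{Palmer86}, and we verify directly what we need.

For constant $\vartheta\in[0,\frac14]$, the largest root $x_s(\vartheta)$ of $x-x^3=\vartheta$ satisfies $3x_s^2>1$ and is a saddle. For $\vartheta=\frac14$ it has an even homoclinic orbit $x_h<x_s(\frac14)$. The functions
\[
\hat x_1=x_s\big(\tfrac14\cos^2\Omega\tau\big),\qquad\hat x_2=\hat x_1+x_h-x_s(\tfrac14)
\]
solve eq.~\eqref{planar} up to $O(\Omega^2)$, uniformly in $\tau$. The linearized operators are $-\partial_\tau^2+3\hat x_j^2-1$. Their potentials have a positive lower bound, everywhere for $j=1$ and outside a fixed interval for $j=2$. On bounded functions, the first operator is therefore uniformly invertible and the second is Fredholm of index zero.

The second is also uniformly invertible on even functions. Otherwise, the maximum principle and a limit $\Omega\to0$ would give a nonzero bounded even solution of $\phi''=(3x_h^2-1)\phi$. But the bounded solutions of this equation are multiples of the odd function $x_h'$. The contraction principle thus gives a nondegenerate periodic solution $x_1$ near $\hat x_1$, and an even solution $x_2$ near $\hat x_2$. By the maximum principle, $x_2-x_1\to0$ as $|\tau|\to\infty$.

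Suppose that $x_2$ were degenerate along a sequence $\Omega\to0$. Its linearization would have a null vector $\phi$ with $\sup|\phi|=1$. By the maximum principle these vectors decay exponentially, uniformly in $\Omega$, and a subsequence converges to a nonzero multiple of $x_h'$. Differentiating eq.~\eqref{planar} and integrating against $\phi$ gives $\int\phi\sin2\Omega\tau\,d\tau=0$. Dividing by $2\Omega$ and passing to the limit, we get
\[
0=\int\tau x_h'\,d\tau=\int\big(x_s(\tfrac14)-x_h\big)\,d\tau>0,
\]
a contradiction. Hence $x_2$ is nondegenerate for small $\Omega$.

Fix such an $\Omega$. The gluing of section~\ref{S35} gives planar solutions $X_{\mathbf i}$ whose linearizations have uniformly bounded inverses. They therefore persist, with this property, for small $\nu>0$. Fix such a $\nu$.

The pair $(X_{\mathbf i},0)$ solves eq.~\eqref{nf2} up to $O(c^{1/2})$, and the linearization along it is block diagonal up to $O(c^{1/2})$. On the modes $k\ge3$, the inverse of $\partial_\tau-J$ has norm at most $C/\nu$. On the first mode it has norm $O(c)$, which absorbs $xB_{11}$. The linearization is thus invertible uniformly in $\mathbf i$ and small $c$, and there are locally unique exact solutions $U_{\mathbf i}=(X_{\mathbf i},0)+O(c^{1/2})$. The last paragraph of section~\ref{S35} applies to them unchanged. This proves our second result.

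\begin{theorem}\label{T2}
Assume eq.~\eqref{ass}, $b>0$ and $g_2\ne0$. There are $\Omega,\nu,c_0>0$ such that the full system~\eqref{pde} is chaotic for $0<c<c_0$ and
\[
As^2=\tfrac14(P_1+c^2),\quad\omega=2c\Omega,\quad\varepsilon\mu_0s=\tfrac12c\nu,\quad\varepsilon\gamma=c^{3/2}(8/b)^{1/4}|g_2|^{-1/2}.
\]
The constants are locally uniform in $(v_0,T_0)$.
\end{theorem}

\section{The Role of Charge}\label{S5}

For the equation of state~\eqref{eos} we have $P_T>0$. With $\bar T=T_0v_0/\alpha$ and $\bar q=8q^3/v_0^3$,
\begin{align*}
P_1&=\alpha v_0^{-3}\big[2-\bar T-\bar q(4\bar T+10)\big],\\
P_2&=2\alpha v_0^{-4}\big[\bar T-3+10\bar q(\bar T+3)\big],\\
P_3&=6\alpha v_0^{-5}\big[4-\bar T-\bar q(20\bar T+70)\big].
\end{align*}
It follows that
\begin{equation}\label{bH}
\begin{split}
\frac{3v_0^8P_1b}{2\alpha^2}={}&11\bar T^2-66\bar T+90+\bar q\,(256\bar T^2+216\bar T-1980)\\
&+\bar q^2(920\bar T^2+5520\bar T+8100).
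\end{split}
\end{equation}

\subsection*{Charged Hayward black holes}

After multiplication by $v_0^6$, the right side of eq.~\eqref{bH} is a polynomial of degree eight in $v_0$ whose coefficients change sign four times. By Descartes' rule, Theorem~\ref{T1} applies to all but at most four volumes in the spinodal interval of each isotherm.

The same rule shows that $P_v$ and $P_{vv}$ each have at most two positive zeros, counted with multiplicity. Their sign changes therefore occur at simple zeros. At the inflection point inside the spinodal interval we thus have $b=P_3<0$, and eq.~\eqref{gc} agrees with the threshold of~\cite{SMP} to leading order in $c$ at fixed $\omega/c$. At the ends of the interval, $P_1\to0$ while $P_2\ne0$, so $b\to+\infty$. Both mechanisms occur on every subcritical charged isotherm.

\subsection*{Neutral black holes}

For $q=0$ the spinodal region is $0<\bar T<2$. The smaller root of $11\bar T^2-66\bar T+90$ is $3-3/\sqrt{11}>2$, so $b>0$ throughout this region. Theorem~\ref{T1} gives chaos above the finite threshold
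\begin{equation}
\gamma_c=\frac{4\mu_0s\,c^3}{\pi\omega}\left[\frac{v_0^7\,(2-\bar T)}{3\alpha\,(11\bar T^2-66\bar T+90)}\right]^{1/2}\sinh\frac{\pi\omega}{\sqrt2\,c},\qquad c^2=As^2-P_1 .
\end{equation}
The chaotic solutions switch, in any prescribed order, between two profiles close to $v_0\pm c\ell\cos\cM$. Moreover,
\[
g_2=-\frac{8(6-\bar T)}{9\alpha(2-\bar T)^2}\ne0,
\]
so Theorem~\ref{T2} also applies at every spinodal state.

On a neutral isotherm, $P_v$ decreases from $+\infty$ to $0$ across the spinodal interval. It therefore takes the values $As^2$ and $4As^2$. Hence, for every $a<1$ and all $T_0,A,s>0$, each theorem gives an interval of volumes $v_0$ at which the neutral fluid is chaotic for suitable viscosity and thermal perturbation. This includes the Schwarzschild--AdS black hole, $a=0$. It disproves the conclusion of~\cite{SMP} that temporal chaos requires charge.

\subsection*{Other equations of state}

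The condition used in~\cite{MB} to rule out chaos is that the third derivative of the effective pressure vanishes. For the neutral five-dimensional Gauss--Bonnet black hole, that pressure is a quadratic polynomial in $v$ with $P_T>0$ (eq.~(3.4) of~\cite{MB}). Then $b=P_2^2/(3P_1)>0$ wherever $P_1>0$, and Theorem~\ref{T1} gives chaos. The quadratic term drives the second mode, which in turn supplies a cubic force on the first. This effect is lost when the second mode is set to zero.

More generally,
\[
b=\tfrac34\,P_v^{-1/3}\,\partial_v^2\big(P_v^{4/3}\big).
\]
If $b$ vanishes on an interval, then $P_v^4$ is the cube of an affine function of $v$. When $P$ is rational in $v$, every zero of $P_v^4$ has order divisible by four, so $P_v$ must be constant. Thus on any rational isotherm that is not a straight line, Theorem~\ref{T1} applies at all but finitely many of the spinodal states with $P_T\ne0$.

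\section{Remarks}\label{S6}

We have proved temporal chaos for the black hole fluid with all Fourier modes retained. The relevant nonlinearity is $b=P_{vvv}+P_{vv}^2/(3P_v)$. For Hayward black holes with string fluids, charge makes $b<0$ possible and so allows the homoclinic mechanism found earlier. Without charge $b$ is positive, and chaos arises through a heteroclinic cycle instead.

The results have definite limits. They hold for $As^2$ near $P_v$ or near $P_v/4$, and we have not computed the constants $c_0$ and $\nu_0$. The chaotic set need not be an attractor. For $\gamma<\gamma_c$ we exclude only the connection constructed in section~\ref{S34}. As in the earlier work, the statements concern the fluid built from the equation of state, and not the Einstein equations.

Several questions remain. One is whether the full system is chaotic far from these two values of $As^2$, in particular when many modes are unstable. Another is what happens at the isolated states with $b=0$, where higher-order terms take over. It would also be interesting to know whether the fluid has a strange attractor.

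\end{document}
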